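\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dint}{{\rm d}}

\begin{document}

\title{Moments and normal approximation of multivariate\\
Poisson functionals from the Mecke formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last, Penrose, Schulte and Th\"ale proved a Berry-Esseen type bound for vectors of U-statistics of a Poisson process on an arbitrary measurable space. We give a short proof of their theorem, under the same hypotheses and with an explicit constant, from the Mecke formula and Gaussian integration by parts. One telescoping identity yields both the variance estimate and the normal approximation, so that no multiple integrals, chaos expansions or Malliavin calculus are needed. We also derive their moment and cumulant formulae for multiple Wiener-It\^o integrals by a symmetrization, which replaces the inclusion-exclusion over subpartitions.
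\end{abstract}

\noindent
\textit{MSC (2020) subject classifications:} Primary: 60F05; 60G55 Secondary: 60H05

\section{Introduction}\label{secintro}

Let $(\BX,\cX,\lambda)$ be a $\sigma$-finite measure space and, for $t>0$, let $\eta_t$ be a Poisson process on $\BX$ with intensity measure $t\lambda$. Summing a symmetric integrable function over all $m$-tuples of distinct points of $\eta_t$ gives a \textit{U-statistic} of order $m$. Last, Penrose, Schulte and Th\"ale \cite[Theorem 5.2]{LPST} showed that a centred and rescaled vector of such statistics is within distance $O(t^{-1/2})$ of a Gaussian vector, in a metric $d_3$ defined by smooth test functions. Their limit theorems for Poisson flat processes follow from this result. The main purpose of this note is to give it a simpler proof.

The proof in \cite{LPST} has three ingredients. The first is the Wiener-It\^o chaos expansion of a U-statistic \cite{RS13}, together with the isometry of multiple integrals. The second is a normal approximation bound of Peccati and Zheng \cite{PZ10}, which is applied to the first chaos. This bound rests on Malliavin calculus and has to be carried over from non-atomic measures on Borel spaces to the general setting, see \cite[Remark 5.6]{LPST}. The third is a comparison lemma for $d_3$, which restores the higher chaoses. Other multivariate bounds, such as those in \cite{Minh,SY19,Tr24}, also rely on Malliavin calculus. They involve moments of order greater than two of difference operators, which need not be finite under the hypotheses of \cite{LPST}.

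Our proof uses none of these three ingredients. By the Mecke formula, multiplying by a U-statistic of order $m$ under the expectation amounts to adding $m$ points to the process. Adding them one at a time gives an integration by parts formula, which we use twice. Applied to the U-statistic itself, it bounds the variance by induction on $m$. Applied to the gradient of a test function, it gives the normal approximation of the whole vector, which is never decomposed.

The last step follows the Gaussian interpolation, or smart path, used in \cite[Theorem 4.2]{PZ10}. We differ in making the Taylor expansion along a deterministic increment, and this is why second moments of the random terms suffice. The integration by parts formula can also be obtained from Malliavin calculus and a lemma of Schulte \cite{Sch16}, see Remark \ref{remMalliavin}; the point here is its direct derivation and its double use. Normal approximation based on an explicitly given integration by parts formula is studied in a general form in \cite{LMS22}.

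The other principal result of \cite{LPST}, Theorem 3.1 there, expresses mixed moments and cumulants of multiple Wiener-It\^o integrals as sums over diagrams. Such formulae go back to \cite{PT11,Surg84}; see \cite[Chapter 12]{LP18} for a textbook account and \cite{ST23} for versions with weaker integrability assumptions. The proof in \cite{LPST} is already elementary, and our simplification is smaller in this case. We keep its use of the Mecke formula and its passage from moments to cumulants. The alternating sum over subpartitions, and the regrouping of that sum, are replaced by symmetrization with independent copies, a classical device for U-statistics (cf.\ \cite{dlPG}).

Section \ref{secprelim} fixes notation and states the two standard identities on which the proofs rest. The moment and cumulant formulae are proved in Section \ref{secmoments}. The central limit theorem is proved in Section \ref{seccentral}, which does not depend on Section \ref{secmoments}. Results of \cite{LPST} and \cite{Sch16} are numbered as in the arXiv versions.

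\section{Preliminaries}\label{secprelim}

Let $\eta$ be a Poisson process with intensity measure $\lambda$, viewed as a random element of the space $\bN$ of counting measures on $\BX$ as in \cite{LP18}. All our statements concern only its distribution, so we may assume that $\eta=\sum_j\delta_{X_j}$ for a finite or infinite sequence of random points \cite[Corollary 3.7]{LP18}. Two points are called \textit{distinct} if their indices differ, even when their locations agree; in particular $\lambda$ may have atoms. Integration with respect to the factorial measure $\eta^{(m)}$ means summation over all $m$-tuples of distinct points.

We write $[n]:=\{1,\dots,n\}$. The symmetric functions in $L^1(\lambda^n)$ form the space $L^1_s(\lambda^n)$. The norm of $L^2(\lambda^n)$ is denoted by $\|\cdot\|_n$ and that of $L^2(\BP\otimes\lambda)$ by $\|\cdot\|$. For $G:\bN\to\R$ and $x\in\BX$ we put $D_xG(\mu):=G(\mu+\delta_x)-G(\mu)$.

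The first identity is the \textit{Mecke formula} \cite[Theorem 4.4]{LP18}, in the following form. If $f\in L^1(\lambda^m)$, then $\int |f|\,\dint\eta^{(m)}$ is integrable, and for every bounded measurable $G:\bN\to\R$,
\begin{equation}\label{Mecke}
\BE\Big[G(\eta)\int f\,\dint\eta^{(m)}\Big]
=\int f(x_1,\dots,x_m)\,\BE G(\eta+\delta_{x_1}+\dots+\delta_{x_m})\,
\lambda^m\big(\dint(x_1,\dots,x_m)\big).
\end{equation}

The second is \textit{Gaussian integration by parts}. If $N$ is a centred Gaussian vector in $\R^\ell$ with a possibly singular covariance matrix $(C_{ij})$, and $\varphi\in C^1(\R^\ell)$ has bounded gradient, then
\begin{equation}\label{Gauss}
\BE[N_i\varphi(N)]=\sum_{j=1}^\ell C_{ij}\,\BE\,\partial_j\varphi(N),\quad i\in[\ell].
\end{equation}
(Write $N$ as a linear image of a standard Gaussian vector and integrate by parts in each coordinate.)

\section{Moments and cumulants}\label{secmoments}

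The multiple Wiener-It\^o integral of $f\in L^1_s(\lambda^n)$ is defined pathwise by
\begin{equation}\label{WI}
I_n(f):=\sum_{J\subset[n]}(-1)^{n-|J|}\iint f(x_1,\dots,x_n)\,
\eta^{(|J|)}(\dint x_J)\,\lambda^{n-|J|}(\dint x_{[n]\setminus J}),
\end{equation}
where $x_J:=(x_j)_{j\in J}$ and an integration over no variables is omitted.

Given $n_1,\dots,n_\ell\in\N$ with sum $n$, cut $[n]$ into consecutive \textit{rows} $J_1,\dots,J_\ell$ of sizes $n_1,\dots,n_\ell$. Let $\Pi$ be the set of partitions of $[n]$ in which each block meets each row at most once, and let $\Pi_{\ge2}\subset\Pi$ consist of those without singletons. A partition defines a graph on $[\ell]$, in which $i$ and $j$ are adjacent if some block meets both $J_i$ and $J_j$. Let $\tilde\Pi_{\ge2}$ consist of the members of $\Pi_{\ge2}$ whose graph is connected. For $f_i:\BX^{n_i}\to\R$ put $(\otimes_{i=1}^\ell f_i)(x_1,\dots,x_n):=\prod_{i=1}^\ell f_i(x_{J_i})$. If $\sigma\in\Pi$ has $|\sigma|$ blocks, then giving all variables in a block a common value produces a function $(\otimes_{i=1}^\ell f_i)_\sigma$ on $\BX^{|\sigma|}$.

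Let $Y_1,\dots,Y_\ell$ be random variables such that the product of any subfamily is integrable. Their joint cumulants $\gamma$ satisfy
\begin{equation}\label{momcum}
\BE\prod_{i\in A}Y_i=\sum_{\pi}\prod_{B\in\pi}\gamma\big((Y_i)_{i\in B}\big),
\quad \emptyset\ne A\subset[\ell],
\end{equation}
where $\pi$ runs over the partitions of $A$, see \cite[Proposition 3.2.1]{PT11}. These equations determine the cumulants recursively. A cumulant is zero whenever one of its arguments vanishes almost surely.

\begin{theorem}[{\cite[Theorem 3.1]{LPST}}]\label{thmoments}
Let $f_i\in L^1_s(\lambda^{n_i})$, $i\in[\ell]$, and suppose that $f:=\otimes_{i=1}^\ell f_i$ satisfies
\begin{equation}\label{ass}
\int|f_\sigma|\,\dint\lambda^{|\sigma|}<\infty,\quad\sigma\in\Pi.
\end{equation}
Then
\begin{align}
\BE\prod_{i=1}^\ell I_{n_i}(f_i)&=\sum_{\sigma\in\Pi_{\ge2}}\int f_\sigma\,\dint\lambda^{|\sigma|},
\label{moments}\\
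\gamma\big(I_{n_1}(f_1),\dots,I_{n_\ell}(f_\ell)\big)
&=\sum_{\sigma\in\tilde\Pi_{\ge2}}\int f_\sigma\,\dint\lambda^{|\sigma|}.
\label{cumulants}
\end{align}
\end{theorem}

\begin{proof}
Let $\xi_1,\dots,\xi_\ell$ be independent copies of $\xi_0:=\eta$. Marking the points of each $\xi_a$ with $a$ gives a Poisson process $\xi$ on $\BX\times\{0,\dots,\ell\}$, whose intensity measure is the product of $\lambda$ and counting measure. For $i\in[\ell]$ put $s_i(a):=\I\{a=0\}-\I\{a=i\}$ and
$$
S_i:=\int f_i(x_1,\dots,x_{n_i})\,s_i(a_1)\cdots s_i(a_{n_i})\,
\xi^{(n_i)}\big(\dint((x_1,a_1),\dots,(x_{n_i},a_{n_i}))\big).
$$
This is the expression \eqref{WI} for $I_{n_i}(f_i)$ with the powers of $\lambda$ replaced by the factorial measures of $\xi_i$. Given $\eta$, the $S_i$ are therefore independent, and $\BE[S_i\mid\eta]=I_{n_i}(f_i)$ by \eqref{Mecke}.

The product $S_1\cdots S_\ell$ is a sum over the $n$-tuples of points of $\xi$ that are distinct within each row. Sort these by the partition $\sigma\in\Pi$ that records which entries are the same point. Each $\sigma$ contributes an integral with respect to $\xi^{(|\sigma|)}$, which is integrable by \eqref{ass}. Conditioning on $\eta$ for the first equality, and using \eqref{Mecke} for the second, we get
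$$
\BE\prod_{i=1}^\ell I_{n_i}(f_i)=\BE\prod_{i=1}^\ell S_i
=\sum_{\sigma\in\Pi}\Big(\int f_\sigma\,\dint\lambda^{|\sigma|}\Big)
\prod_{B\in\sigma}\Big(\sum_{a=0}^\ell\ \prod_{i:\,B\cap J_i\ne\emptyset}s_i(a)\Big).
$$
The factor of a singleton is $1-1=0$. Any other block meets two rows, so only $a=0$ contributes and its factor is $1$. This proves \eqref{moments}.

For \eqref{cumulants} we may assume that no $f_i$ vanishes almost everywhere, since otherwise both sides are zero. Then every subfamily $(f_i)_{i\in A}$ inherits \eqref{ass}, as one sees by filling the other rows with singletons. Let $\kappa(A)$ be the right-hand side of \eqref{cumulants} for this subfamily. The integrals in \eqref{moments} factorize over the components of the graph of $\sigma$, so that $\BE\prod_{i\in A}I_{n_i}(f_i)=\sum_\pi\prod_{B\in\pi}\kappa(B)$, with $\pi$ running over the partitions of $A$. Thus $\kappa$ solves the equations \eqref{momcum}, and \eqref{cumulants} follows.
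\end{proof}

\section{The central limit theorem}\label{seccentral}

For $f\in L^1_s(\lambda^m)$ and $0\le n\le m$ define the \textit{marginals} $p_n$ and their multiples $f_n$ by
$$
p_n(x_1,\dots,x_n):=\int f(x_1,\dots,x_n,y)\,\lambda^{m-n}(\dint y),
\qquad f_n:=\binom mn p_n.
$$
Thus $p_m=f$ and $p_0=\int f\,\dint\lambda^m$. Put
\begin{equation}\label{Fhat}
U_t(f):=t^{-m}\int f\,\dint\eta_t^{(m)},\qquad
\hat F_t:=\sqrt t\,\big(U_t(f)-p_0\big),
\end{equation}
with $U_t(c):=c$ for a constant $c$, regarded as a kernel of order $0$. Integrals are given the value $0$ on the null sets where they do not converge absolutely. By \eqref{Mecke}, $\BE U_t(f)=p_0$. Hence for $F_t=g(t)\int f\,\dint\eta_t^{(m)}$ with any $g(t)\neq0$ we have $\hat F_t=g(t)^{-1}t^{-(m-1/2)}(F_t-\BE F_t)$, which is the normalization of \cite{LPST}. When several kernels $f^{(i)}$ are present, the associated objects carry the superscript $(i)$.

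Let $\cH$ be the class of $h\in C^3(\R^\ell)$ whose partial derivatives of orders two and three are bounded in absolute value by $1$. For square integrable random vectors $X,Y$ in $\R^\ell$ let
$$
d_3(X,Y):=\sup_{h\in\cH}|\BE h(X)-\BE h(Y)|.
$$
The following is \cite[Theorem 5.2]{LPST}, with an explicit constant.

\begin{theorem}\label{thmult}
For $i\in[\ell]$ let $m_i\in\N$ and $f^{(i)}\in L^1_s(\lambda^{m_i})$. Suppose that $f^{(i)}_n\in L^2(\lambda^n)$ for $n\in[m_i]$ and that $\int|f_1^{(i)}|^3\,\dint\lambda<\infty$. Let $N$ be a centred Gaussian vector with covariances $C_{ij}:=\int f_1^{(i)}f_1^{(j)}\,\dint\lambda$. Then
$$
d_3\big((\hat F^{(1)}_t,\dots,\hat F^{(\ell)}_t),N\big)
\le\Big(\alpha\beta+\frac{\beta^2}{2}+\frac{\rho}{6}\Big)\,t^{-1/2},\quad t\ge1,
$$
where
$$
\alpha:=\sum_{i=1}^\ell\|f^{(i)}_1\|_1,\qquad
\beta:=\sum_{i=1}^\ell m_i!\,\Big(\sum_{n=2}^{m_i}\|p^{(i)}_n\|_n^2\Big)^{1/2},\qquad
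\rho:=\int\Big(\sum_{i=1}^\ell|f^{(i)}_1|\Big)^3\,\dint\lambda.
$$
\end{theorem}

The proof uses two lemmas about a single kernel $f\in L^1_s(\lambda^m)$, $m\ge1$. By Fubini's theorem, for $k\in[m]$ and $\lambda$-a.e.\ $x$ the function $p_k(x,\cdot)$ is a symmetric integrable kernel of order $k-1$, with marginals $p_1(x),p_2(x,\cdot),\dots,p_k(x,\cdot)$. Define
$$
V_k(x):=U_t\big(p_k(x,\cdot)\big),\qquad u:=V_1+\dots+V_m,\qquad v:=mV_m.
$$
Each $V_k(x)$ has mean $p_1(x)$, so $u(x)$ and $v(x)$ both have mean $f_1(x)$. A point added to $\eta_t$ can occupy any of the $m$ arguments of $f$, whence
\begin{equation}\label{DF}
D_x\hat F_t=t^{-1/2}v(x),\quad\BP\otimes\lambda\text{-a.e.}
\end{equation}

\begin{lemma}\label{lemibp}
Let $G=G(\eta_t)$ be a real-valued measurable function of $\eta_t$. Suppose that $\BE\int|u(x)D_xG|\,\lambda(\dint x)<\infty$ and that $\hat F_tG$ is integrable or non-negative. Then
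\begin{equation}\label{ibp}
\BE[\hat F_tG]=\sqrt t\;\BE\int u(x)\,D_xG\,\lambda(\dint x).
\end{equation}
\end{lemma}

\begin{proof}
First let $G$ be bounded, so that all integrals below converge absolutely. We apply \eqref{Mecke} to $\eta_t$, add the $m$ points one at a time, and apply \eqref{Mecke} backwards to $x_1,\dots,x_{k-1}$:
\begin{align*}
\BE\big[(U_t(f)-p_0)G\big]
&=\int f(x_1,\dots,x_m)\,\BE\big[G(\eta_t+\delta_{x_1}+\dots+\delta_{x_m})-G(\eta_t)\big]\,\dint\lambda^m\\
&=\sum_{k=1}^m\int p_k(x_1,\dots,x_k)\,
\BE\, D_{x_k}G(\eta_t+\delta_{x_1}+\dots+\delta_{x_{k-1}})\,\dint\lambda^k\\
&=\sum_{k=1}^m\int\BE\big[V_k(x)\,D_xG(\eta_t)\big]\,\lambda(\dint x).
\end{align*}
This is \eqref{ibp}. In general, apply it to $G_r:=\max\{-r,\min\{G,r\}\}$ and let $r\to\infty$. Since $|D_xG_r|\le|D_xG|$, dominated convergence applies on the right. On the left, use dominated convergence if $\hat F_tG$ is integrable and monotone convergence if it is non-negative.
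\end{proof}

\begin{lemma}\label{lemvar}
Let $t\ge1$, suppose that $p_1,\dots,p_m$ are square integrable, and put $b:=m!\,(\sum_{n=2}^m\|p_n\|_n^2)^{1/2}$. Then
$$
\max\{\|u-f_1\|,\|v-f_1\|\}\le\frac{b}{\sqrt t}
\qquad\text{and}\qquad
\BE\hat F_t^2\le(m!)^2\sum_{n=1}^m\|p_n\|_n^2 .
$$
\end{lemma}

\begin{proof}
We use induction on $m$, assuming the lemma for all smaller positive orders. We have $V_1=p_1$. For $2\le k\le m$, apply the second inequality to the kernel $p_k(x,\cdot)$ and integrate over $x$ to obtain
$$
t\,\|V_k-p_1\|^2\le((k-1)!)^2\sum_{n=2}^k\|p_n\|_n^2\le\frac{b^2}{m^2}.
$$
Both $u-f_1$ and $v-f_1$ are sums of $m$ terms of the form $V_k-p_1$, so the first inequality follows. Since $u(x)$ and $v(x)$ have mean $f_1(x)$, both $\|u\|^2$ and $\|v\|^2$ are at most $\|f_1\|_1^2+b^2$. Now Lemma \ref{lemibp} with $G=\hat F_t$ and \eqref{DF} give
$$
\BE\hat F_t^2=\BE\int uv\,\dint\lambda\le m^2\|p_1\|_1^2+b^2,
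$$
which implies the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmult}]
From now on $F$, $u$, $v$ and $w$ denote the vectors with components $\hat F_t^{(i)}$, $u^{(i)}$, $v^{(i)}$ and $f_1^{(i)}$, and $|z|:=|z_1|+\dots+|z_\ell|$ for $z\in\R^\ell$. Fix $h\in\cH$, take $N$ independent of $\eta_t$, and let $Z_\theta:=F\sin\theta+N\cos\theta$. As $\nabla h$ grows at most linearly and $F$ is square integrable by Lemma \ref{lemvar},
\begin{equation}\label{path}
\BE h(F)-\BE h(N)=\int_0^{\pi/2}\BE\big[(F\cos\theta-N\sin\theta)\cdot\nabla h(Z_\theta)\big]\,\dint\theta.
\end{equation}
Fix $\theta\in(0,\pi/2)$, put $\varepsilon:=t^{-1/2}\sin\theta$, and define
$$
Q(z):=\varepsilon^{-1}\big(\nabla h(Z_\theta+\varepsilon z)-\nabla h(Z_\theta)\big),\quad z\in\R^\ell.
$$
Let $H$ be the Hessian matrix of $h$ at $Z_\theta$. The bounds on the second and third derivatives of $h$ give, for $y,z,z'\in\R^\ell$,
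\begin{equation}\label{Taylor}
|y\cdot(Q(z)-Q(z'))|\le|y|\,|z-z'|,\qquad
|z\cdot Q(z)-z\cdot Hz|\le\frac\varepsilon2|z|^3.
\end{equation}

By \eqref{DF} we have $D_x\nabla h(Z_\theta)=\varepsilon Q(v(x))$, and each component of $Q(v)$ is bounded in absolute value by $|v|\in L^2(\BP\otimes\lambda)$. We may therefore apply Lemma \ref{lemibp} to $\hat F_t^{(i)}$ and $G=\partial_ih(Z_\theta)$, conditionally on $N$. Likewise we apply \eqref{Gauss} conditionally on $\eta_t$. Summing over $i$ yields
$$
\BE[F\cdot\nabla h(Z_\theta)]=\sin\theta\;\BE\int u\cdot Q(v)\,\dint\lambda,\qquad
\BE[N\cdot\nabla h(Z_\theta)]=\cos\theta\;\BE\int w\cdot Hw\,\dint\lambda.
$$
So the integrand in \eqref{path} equals $\sin\theta\cos\theta\;\BE\int(u\cdot Q(v)-w\cdot Hw)\,\dint\lambda$. Replacing first $u$ and then $v$ by $w$, we obtain from \eqref{Taylor} and $Q(0)=0$ that
\begin{equation}\label{three}
|u\cdot Q(v)-w\cdot Hw|\le|u-w|\,|v|+|w|\,|v-w|+\frac\varepsilon2|w|^3.
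\end{equation}
In $L^2(\BP\otimes\lambda)$ the norm of $|w|$ is at most $\alpha$, and by Lemma \ref{lemvar} the norms of $|u-w|$ and $|v-w|$ are at most $\beta t^{-1/2}$. In particular that of $|v|$ is at most $\alpha+\beta$. The Cauchy-Schwarz inequality now gives
\begin{align*}
|\BE h(F)-\BE h(N)|
&\le t^{-1/2}\int_0^{\pi/2}\Big(\beta(\alpha+\beta)+\alpha\beta+\frac{\rho}{2}\sin\theta\Big)
\sin\theta\cos\theta\,\dint\theta\\
&=\Big(\alpha\beta+\frac{\beta^2}2+\frac\rho6\Big)t^{-1/2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}\rm
The order of the replacements in \eqref{three} matters. Expanding $Q(v)$ directly, as in \cite{PZ10}, would leave the remainder $|u|\,|v|^2$, which need not be integrable. For example, let $\lambda$ be Lebesgue measure on $[0,1]$ and $f(x,y)=|x-y|^{-1/3}$ for $x\ne y$. The hypotheses of Theorem \ref{thmult} hold, but $u,v\ge V_2\ge0$ and $\BE V_2(x)^3=\infty$ for all $x$. Note also that, as in \cite{LPST}, square integrability is required only of the marginals of $f$, and not of those of $|f|$.
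\end{remark}

\begin{remark}\label{remMalliavin}\rm
Let $L^{-1}$ be the pseudo-inverse of the Ornstein-Uhlenbeck generator. By comparing chaos expansions, Schulte \cite[Lemma 5.1]{Sch16} expressed $L^{-1}$ of a centred square integrable U-statistic in terms of the U-statistics of its marginals. His formula shows that $t^{-1/2}u=-DL^{-1}\hat F_t$. In the square integrable case, \eqref{ibp} is therefore the integration by parts formula underlying \cite{PSTU10,PZ10}. The telescoping proof needs only $f\in L^1_s(\lambda^m)$, which is what allows Lemma \ref{lemvar} to deduce square integrability from \eqref{ibp}.
\end{remark}

\end{document}
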